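\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\gOne}{g^{(1)}}
\newcommand{\gTwo}{g^{(2)}}
\newcommand{\hL}{h_{\rm L}}
\newcommand{\hR}{h_{\rm R}}
\newcommand{\WL}{W_{\rm L}}
\newcommand{\WR}{W_{\rm R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Extracting the Penrose-Onsager condensate of a one-dimensional
Bose gas with guaranteed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equilibrium state of the stochastic Gross-Pitaevskii
equation for a one-dimensional Bose gas in an arbitrary trap. We ask how
much of the one-body density matrix is fixed by the density, the local
pair correlation $\gTwo(z)$, and the single row $\gOne(0,z)$ of the
coherence function. For any three points $z\le z'\le z''$, we prove that
the ratio $\gOne(z,z'')/[\gOne(z,z')\gOne(z',z'')]$ lies between $1$ and
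the smallest of $\gTwo(z')$, $2/\gTwo(z')$ and $32/9\pi\approx1.13$.
No small parameter is involved. The three profiles therefore determine
every element of the density matrix, and the Penrose-Onsager condensate
number, to within $6.2\%$, for every temperature, repulsive coupling and
grid spacing. The error vanishes for an ideal gas and for a
quasi-condensate with pure phase fluctuations, and we also bound the
error of the condensate mode. The scheme needs the same input as the
approximate formula of Cockburn {\it et al.}, which has no error bound.
For a harmonically trapped Thomas-Fermi quasi-condensate, the mode it
returns is a spheroidal wave function, and the earlier formula is shown
to lose all overlap with the correct profile at strong phase
fluctuations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A three-dimensional Bose gas acquires a rigid density and a rigid phase
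at essentially the same temperature. In one dimension the two are well
separated \cite{Popov,Petrov}. A trapped gas first forms a
quasi-condensate, whose density fluctuates little, and its phase becomes
coherent across the cloud only below a much lower temperature $T_\phi$.
The condensate proper is defined throughout by the criterion of Penrose
and Onsager (PO) \cite{PO}. Its mode $\phi_c$ and population $N_c$ are
the leading eigenvector and eigenvalue of the one-body density matrix.

Classical field methods describe this whole range without assuming a
condensate. A widely used one is the stochastic Gross-Pitaevskii equation
(sGPe) \cite{Stoof,GardinerDavis,Blakie}. In a homogeneous system its
equilibrium can be computed with transfer matrices
\cite{Scalapino,Castin,Jacqmin}, and Ref.~\cite{Henkel} compares the
crossover region with mean field theories. In a trap, the condensate is
normally found by accumulating the full density matrix and diagonalizing
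it; see, e.g., Ref.~\cite{Garrett}.

Cockburn, Negretti, Proukakis and Henkel \cite{CNPH} proposed a shortcut.
Starting from the modified Popov theory \cite{AlKhawaja}, they estimated
the condensate density as
\begin{equation}
 n_c'(z)=n(z)\sqrt{2-\gTwo(z)}\;\gOne(0,z).
 \label{eq:CNPH}
\end{equation}
This requires three profiles in place of a matrix. It agreed well with
their simulations, apart from a spurious peak at the trap centre which
they left as an open issue. Equation~(\ref{eq:CNPH}) is heuristic, and we
know of no error bound for it. Nor is it evident that the three profiles
contain enough information to fix the condensate.

The purpose of this paper is to prove that they do, up to a small
universal error, and to show how to extract it. Table~\ref{tab:summary}
compares the outcome with Eq.~(\ref{eq:CNPH}).

\begin{table*}[t]
\begin{center}
\begin{tabular}{|l|l|l|c|}
\hline
Regime & Eq.~(\ref{eq:CNPH}) & Present scheme & Sec.\\
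\hline\hline
Any trap, temperature and $g\ge0$ & no error bound known &
 $N_c$ and all matrix elements within $6.2\%$ & \ref{s:errors}\\ \hline
Ideal gas & gives $n_c'=0$ & exact & \ref{s:errors}\\ \hline
Phase fluctuations only, $T\ll T_\phi$ & depletion $30\%$ too small &
 exact & \ref{s:harmonic}\\ \hline
Phase fluctuations only, $T\gg T_\phi$ & correct number, wrong profile &
 exact & \ref{s:harmonic}\\ \hline
\end{tabular}
\end{center}
\caption{Two ways of obtaining the condensate from $n(z)$, $\gTwo(z)$ and
$\gOne(0,z)$. The last two rows refer to the Thomas-Fermi model of
Ref.~\cite{Petrov}.}
\label{tab:summary}
\end{table*}

{\it Factorization of coherence:}
Our main result, Eq.~(\ref{eq:main}), states that $\gOne$ is
multiplicative along the trap axis up to a factor between $1$ and
$32/9\pi$. Exact multiplicativity is known in two special cases. One is a
chain of rotators of fixed length, where the inequalities of Ginibre and
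of Simon and Lieb \cite{Ginibre,SimonLieb} become equalities. The other
is a Gaussian field, whose covariance is a one-dimensional Green function
\cite{Gantmacher}; compare the product identities of Ref.~\cite{Parry}.
In between, density and phase are coupled and the identity fails. We have
not found a two-sided bound on this failure in the literature. Our tools
are classical: moment inequalities for log-concave functions
\cite{KPB,Borell,Klartag}, concavity properties of the kind studied in
Ref.~\cite{EMN}, and Newman's idea of deriving correlation inequalities
from the Lee-Yang theorem \cite{Newman}.

{\it Extraction of the condensate:}
The factorization encloses the density matrix between two matrices built
from the three profiles. Either can be applied to a vector with a number
of operations linear in the grid size. Their leading eigenvalues enclose
$N_c$.

Section~\ref{s:model} defines the model and its range of validity.
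Section~\ref{s:corr} states and proves the factorization bound.
Section~\ref{s:cond} derives the extraction scheme and applies it to a
harmonic trap, and Sec.~\ref{s:concl} concludes. Three appendices supply
the technical steps. All results are analytical.

\section{Model under consideration}
\label{s:model}

\subsection{Stochastic Gross-Pitaevskii equation}

The classical field obeys
\begin{equation}
 i\hbar\partial_t\psi=(1-i\gamma)\Big[-\frac{\hbar^2\partial_z^2}{2m}
 +V+g|\psi|^2-\mu\Big]\psi+\eta ,
\end{equation}
where $\eta$ is complex white noise of strength $2\hbar\gamma k_BT$. We
use a grid $z_1<\dots<z_{\cal M}$ of spacing $\Delta z$, with the
three-point Laplacian and $\psi=0$ beyond the ends. The stationary state
is the grand-canonical Gibbs distribution of the field
\cite{Stoof,Blakie}. With $J=\hbar^2/2m\Delta z^2$ and
$\zeta_j=(J\Delta z/k_BT)^{1/2}\psi(z_j)$, it reads
\begin{equation}
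 P\propto\exp\Big[\sum_{j<{\cal M}}2\,{\rm Re}\,\zeta_j^*\zeta_{j+1}
 -\sum_jU_j(|\zeta_j|^2)\Big],
 \label{eq:gibbs}
\end{equation}
where
\begin{equation}
 U_j(x)=\Big[2+\frac{V(z_j)-\mu}{J}\Big]x
 +\frac{gk_BT}{2J^2\Delta z}\,x^2 .
 \label{eq:U}
\end{equation}

\subsection{Observables}

We write $n_j=\langle|\psi(z_j)|^2\rangle$ for the density, and
\begin{equation}
 \rho_{jk}=\Delta z\,\langle\psi^*(z_j)\psi(z_k)\rangle
 =\Delta z\sqrt{n_jn_k}\;\gOne_{jk}
\end{equation}
for the density matrix. Its eigenvalues are $N_c=N_0\ge N_1\ge\dots$.
With $\phi_c$ a unit vector, the condensate density is
$n_c(z_j)=N_c\phi_{c,j}^2/\Delta z$. Density fluctuations are measured by
\begin{equation}
 \gTwo_j=\frac{\langle|\psi(z_j)|^4\rangle}{n_j^2},\qquad
 C_j=\frac{n_j}{\langle|\psi(z_j)|\rangle^2}.
\end{equation}
H\"older's inequality gives $1\le C_j\le\gTwo_j$. For weak fluctuations,
$C_j\simeq1+(\gTwo_j-1)/4$.

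\subsection{Validity range}

We assume that the $U_j$ are continuous and convex on $[0,\infty)$, and
that the exponent in Eq.~(\ref{eq:gibbs}) is at most
${\rm const}-\epsilon\sum_j|\zeta_j|^2$ for some $\epsilon>0$. For
Eq.~(\ref{eq:U}) with $g>0$, this holds for all $V$, $\mu$ and $T>0$. For
$g=0$ it holds when $\mu$ is below the lowest single-particle level. The
trap need not be symmetric or smooth, and $g$ may depend on position.

Only the bound involving $2/\gTwo$ uses the quadratic form of
Eq.~(\ref{eq:U}). The others hold for any local mean field that increases
with density, such as the quasi-one-dimensional equation of state of
Ref.~\cite{Gallucci}.

None of our constants depends on $\Delta z$ or ${\cal M}$. The
factorization bound therefore persists in any continuum or infinite-size
limit in which the correlation functions converge. It is a statement
about the classical field, whose relation to the quantum gas is discussed
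in Refs.~\cite{Jacqmin,LNR}. Ring traps, the canonical ensemble, and
projected equations at finite cutoff are not covered.

\section{Equilibrium correlations}
\label{s:corr}

\subsection{Factorization of first-order coherence}

{\it Main inequality.} In the state (\ref{eq:gibbs}), every $\gOne_{jk}$
is real and positive, and for all $i\le j\le k$,
\begin{equation}
 1\;\le\;\Lambda\equiv\frac{\gOne_{ik}}{\gOne_{ij}\,\gOne_{jk}}
 \;\le\;\lambda_j ,
 \label{eq:main}
\end{equation}
where
\begin{equation}
 \lambda_j=\min\Big\{C_j,\;\frac{2}{\gTwo_j},\;\Lambda_*\Big\},
 \qquad \Lambda_*=\frac{32}{9\pi}.
 \label{eq:lambda}
\end{equation}
Numerically, $\Lambda_*=1.1317\ldots$. If $C_j$ has not been recorded, it
may be replaced by $\gTwo_j$ here and in all that follows. For a general
convex $U_j$, the middle entry is omitted.

The first entry of Eq.~(\ref{eq:lambda}) is effective in the
quasi-condensate, the second in the thermal wings, and the third in the
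crossover between them. The next three subsections give the proof.

\subsection{Two elementary tools}

{\it Reweighting.} Let $E_Q$ be the normalized mean for a positive weight
$Q$ on the half-line or on the integers. If $u$ and $v>0$ are monotone in
the same direction, then
\begin{equation}
 E_{vQ}[u]\ge E_Q[u],
 \label{eq:cheb}
\end{equation}
and the inequality is reversed for opposite directions. This is
Chebyshev's inequality. It follows by averaging
$[u(x)-u(x')][v(x)-v(x')]$ over two independent points.

Now let $u$, $v$, $s$ be positive, with $u$, $v$, $s$, $s/u$ and $s/v$
all monotone in the same direction. Two applications of
Eq.~(\ref{eq:cheb}) give
\begin{equation*}
 E_{uQ}[v]\le E_{sQ}[v]=\frac{E_Q[v]}{E_Q[s]}E_{vQ}[s]
 \le\frac{E_Q[v]}{E_Q[s]}E_{sQ}[s],
\end{equation*}
that is,
\begin{equation}
 \frac{E_Q[uv]}{E_Q[u]E_Q[v]}\le\frac{E_Q[s^2]}{E_Q[s]^2}.
 \label{eq:envelope}
\end{equation}

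{\it Moments.} A positive function is log-concave if its logarithm is
concave. For an integrable log-concave $w$ on $[0,\infty)$, the
normalized moment
\begin{equation}
 M_p[w]=\frac{1}{\Gamma(p+1)}\int_0^\infty x^p\,w(x)\,dx
 \label{eq:moments}
\end{equation}
is a log-concave function of $p\ge0$ \cite{KPB,Borell}.

\subsection{Conditioning on the middle point}

Fix the value of $\zeta_j$ and put $x=|\zeta_j|^2$. The fields to the
left and to the right of $z_j$ are then independent. Integrating them out
produces weights $\WL(x)$ and $\WR(x)$, so that $x$ has the probability
density
\begin{equation}
 f(x)\propto e^{-U_j(x)}\,\WL(x)\,\WR(x).
 \label{eq:f}
\end{equation}
By symmetry under phase rotation and complex conjugation, the conditional
means have the form
\begin{equation}
 \langle\zeta_i\,|\,\zeta_j\rangle=\hL(x)\,\zeta_j,\qquad
 \langle\zeta_k\,|\,\zeta_j\rangle=\hR(x)\,\zeta_j,
\end{equation}
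with real $\hL$ and $\hR$. Hence
$\langle\zeta_i^*\zeta_k\rangle=\langle x\hL\hR\rangle$,
$\langle\zeta_i^*\zeta_j\rangle=\langle x\hL\rangle$, and
$\langle\zeta_j^*\zeta_k\rangle=\langle x\hR\rangle$. This gives
\begin{equation}
 \Lambda=\frac{\langle x\hL\hR\rangle\,\langle x\rangle}
 {\langle x\hL\rangle\,\langle x\hR\rangle}.
 \label{eq:Lambda}
\end{equation}

Appendix~\ref{a:transfer} shows that on each side:
\begin{enumerate}
\item[(P1)] $W$ and $Wh$ are positive and log-concave;
\item[(P2)] $h(x)$ is nonincreasing;
\item[(P3)] $\sqrt x\,h(x)$ is nondecreasing.
\end{enumerate}
In words, a larger amplitude at $z_j$ induces a larger mean field
elsewhere, but at most in proportion. Positivity of $\gOne$ follows from
$h>0$. By (P1), $f$ is log-concave, so $M_0[f]M_2[f]\le M_1[f]^2$. This
is the familiar bound $\gTwo_j\le2$.

\subsection{Lower and upper bounds}

With $Q=xf$, Eq.~(\ref{eq:Lambda}) becomes
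\begin{equation}
 \Lambda=\frac{E_Q[\hL\hR]}{E_Q[\hL]\,E_Q[\hR]}.
\end{equation}
Both functions are nonincreasing, so Eq.~(\ref{eq:cheb}) gives
$\Lambda\ge1$.

Next take $u=\hL$, $v=\hR$ and $s=x^{-1/2}$. By (P2) and (P3), all five
functions required in Eq.~(\ref{eq:envelope}) are nonincreasing.
Therefore
\begin{equation}
 \Lambda\le\frac{\langle x\rangle}{\langle\sqrt x\rangle^2}=C_j .
\end{equation}

For the universal constant we change the reference weight. The function
$F=f\hL\hR$ is log-concave by (P1). Take $Q=xF$, $u=1/\hL$, $v=1/\hR$ and
$s=\sqrt x$. The left side of Eq.~(\ref{eq:envelope}) is again $\Lambda$,
and the five functions are now nondecreasing. Thus
\begin{align}
 \Lambda&\le\frac{\int x^2F\,dx\int xF\,dx}{(\int x^{3/2}F\,dx)^2}
 =\frac{\Gamma(3)\Gamma(2)}{\Gamma(5/2)^2}\,
 \frac{M_2[F]M_1[F]}{M_{3/2}[F]^2}\nonumber\\
 &\le\frac{\Gamma(3)\Gamma(2)}{\Gamma(5/2)^2}=\frac{32}{9\pi}.
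\end{align}

The remaining bound, $\Lambda\le2/\gTwo_j$, is derived in
Appendix~\ref{a:LY}. This completes the proof of Eq.~(\ref{eq:main}).

\subsection{Discussion}

\subsubsection{Sharpness}

The ideal gas has $\gTwo=2$ and attains the lower bound. To test the
upper bound, take three sites with $U_2(x)=x$. Pin the outer amplitudes
at $|\zeta_{1,3}|^2=\kappa/2$ by a strong local interaction, i.e., let
$U_{1,3}=b(x-\kappa/2)^2$ with $b\to\infty$. Then $\zeta_2$ equals
$\zeta_1+\zeta_3$ plus an independent complex Gaussian of unit variance.
The relative phase $\theta$ of the outer sites has weight
$e^{\kappa\cos\theta}$. In terms of the ratio of modified Bessel
functions $B=I_1(\kappa)/I_0(\kappa)$,
\begin{equation}
 \Lambda=\frac{2B\,[\kappa(1+B)+1]}{\kappa(1+B)^2}.
\end{equation}
For large $\kappa$, both $\Lambda-1$ and $C_2-1$ behave as $1/4\kappa$.
The bound $C_j$ is thus attained to first order in the density
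fluctuations. For $\kappa=2$ one has $\Lambda=1.064$. The best universal
constant for our class of models therefore lies between $1.064$ and
$1.132$. We have not determined it.

\subsubsection{Homogeneous gas}

In an infinite uniform system, Eq.~(\ref{eq:main}) implies
\begin{equation*}
 \gOne(z)^p\le\gOne(pz)\le\lambda^{p-1}\gOne(z)^p
\end{equation*}
for all integers $p\ge1$. The decay rate
$1/L_\phi=-\lim_{z\to\infty}z^{-1}\ln\gOne(z)$ exists because
$\ln\gOne$ is superadditive. Taking the $p$th root and letting
$p\to\infty$, we obtain
\begin{equation}
 \frac{9\pi}{32}\,e^{-|z|/L_\phi}\le\gOne(z)\le e^{-|z|/L_\phi}.
\end{equation}
A single exponential is known to hold on either side of the crossover
\cite{Jacqmin}. We see that it holds within $12\%$ throughout, at all
distances.

\section{Identifying the condensate}
\label{s:cond}

\subsection{Enclosing the density matrix}

Choose any reference point $z_o$, for instance the trap centre, and let
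$G_j=\gOne_{oj}$. For a pair $j\le k$, apply Eq.~(\ref{eq:main}) to the
points $j$, $k$, $o$ arranged in increasing order. This gives, element by
element,
\begin{equation}
 0<K^-_{jk}\le\rho_{jk}\le K^+_{jk}.
 \label{eq:bracket}
\end{equation}
The symmetric matrices $K^\pm$ are defined by
\begin{equation}
 \frac{K^-_{jk}}{\Delta z\sqrt{n_jn_k}}=
 \begin{cases}
 G_j/(\lambda_kG_k), & j\le k<o,\\
 G_jG_k, & j\le o\le k,\\
 G_k/(\lambda_jG_j), & o<j\le k,
 \end{cases}
 \label{eq:K}
\end{equation}
and $K^+_{jk}=\lambda_lK^-_{jk}$, where $l$ is the middle one of $j$, $k$
and $o$. Our estimate of $\rho$ and its error bar are
\begin{equation}
 \bar K=\tfrac12(K^++K^-),\qquad D=\tfrac12(K^+-K^-).
\end{equation}
They satisfy
\begin{equation}
 |\rho_{jk}-\bar K_{jk}|\le D_{jk}\le\varepsilon_*\bar K_{jk},
 \label{eq:entry}
\end{equation}
with
\begin{equation}
 \varepsilon_*=\frac{32-9\pi}{32+9\pi}<0.062 .
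\end{equation}
Let $\bar N_0\ge\bar N_1\ge\dots$ be the eigenvalues of $\bar K$, and
$\bar\phi$ its leading unit eigenvector. We replace Eq.~(\ref{eq:CNPH})
by
\begin{equation}
 \bar n_c(z_j)=\bar N_0\,\bar\phi_j^2/\Delta z .
 \label{eq:new}
\end{equation}

In each of the three blocks of Eq.~(\ref{eq:K}), an element is a function
of $j$ times a function of $k$. Multiplying a vector by $K^\pm$ or
$\bar K$ therefore takes a few running sums, or $O({\cal M})$ operations.
The mode $\bar\phi$ follows by repeated multiplication, and no matrix has
to be stored.

\subsection{Condensate number and mode}
\label{s:errors}

We use three standard facts about real symmetric matrices \cite{Horn}.
If all elements are positive, the largest eigenvalue is simple, equals
the norm, and has a positive eigenvector. If $|X_{jk}|\le Y_{jk}$, then
$\|X\|\le\|Y\|$. A perturbation shifts each ordered eigenvalue by at most
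its norm.

\subsubsection{Number}

Let $N^\pm=\|K^\pm\|$. Equations~(\ref{eq:bracket}) and (\ref{eq:entry})
give
\begin{gather}
 N^-\le N_c\le N^+\le\frac{32}{9\pi}N^-,
 \label{eq:Nc}\\
 |N_\nu-\bar N_\nu|\le\|D\|\le\varepsilon_*\bar N_0
 \quad\text{for all }\nu .
 \label{eq:spectrum}
\end{gather}
The case $\nu=0$ is the accuracy of $6.2\%$ announced above.

The error is smaller when density fluctuations are weak. Let ${\cal I}$
be an interval containing $z_o$, let $\lambda_{\cal I}$ be the largest
$\lambda_j$ in it, and let $N_{\rm out}$ be the mean number of atoms
outside it. We have $D_{jk}\le\frac12(\lambda_l-1)\rho_{jk}$, and the
middle point $l$ lies outside ${\cal I}$ only if both $j$ and $k$ do. The
corresponding block of $\rho$ is positive semidefinite, so its norm is at
most its trace $N_{\rm out}$. Hence
\begin{equation}
 \|D\|\le\tfrac12(\lambda_{\cal I}-1)N_c+0.066\,N_{\rm out}.
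 \label{eq:refined}
\end{equation}
As an illustration, take $k_BT=430\,\hbar\omega$ and $N=2\times10^4$ in a
harmonic trap, as in Ref.~\cite{CNPH}. The estimate
$\gTwo(0)\approx1+4\sqrt2\,k_BT/(3N\hbar\omega)$ of
Ref.~\cite{Kheruntsyan} gives $C\approx1.01$ at the centre. The elements
of $\rho$ that connect the two halves of the cloud are then fixed to
about $0.5\%$.

If $\gTwo=2$ everywhere, or $\gTwo=1$ everywhere, then $D=0$ and the
reconstruction is exact. The first case is the ideal gas, for which
Eq.~(\ref{eq:CNPH}) vanishes however large $N_c$ may be.

\subsubsection{Mode}

Since $\bar\phi$ is positive, the true mean occupation of the extracted
mode obeys
\begin{equation}
 \bar\phi^{T}\!\rho\,\bar\phi\ge(1-\varepsilon_*)\bar N_0
 \ge\frac{9\pi}{32}N_c>0.88\,N_c .
 \label{eq:occupation}
\end{equation}
This holds even if the gas is strongly fragmented.

A bound on the shape needs a spectral gap, because $\phi_c$ itself is
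ill-conditioned without one. Suppose that
$\Delta=\bar N_0-\bar N_1-\|D\|$ is positive, and let $\vartheta$ be the
angle between $\bar\phi$ and $\phi_c$. Then
\begin{gather}
 \sin\vartheta\le\|D\bar\phi\|/\Delta ,
 \label{eq:angle}\\
 \Delta z\sum_j|n_c(z_j)-\bar n_c(z_j)|
 \le\|D\|+2\bar N_0\sin\vartheta .
 \label{eq:profile}
\end{gather}
The first line is the usual residual estimate \cite{DavisKahan}. The
vector $(\bar N_0-\rho)\bar\phi=(\bar K-\rho)\bar\phi$ has norm at most
$\|D\bar\phi\|$. Its part orthogonal to $\phi_c$ has norm at least
$(\bar N_0-N_1)\sin\vartheta$, and $\bar N_0-N_1\ge\Delta$ by
Eq.~(\ref{eq:spectrum}). The second line follows from
Eq.~(\ref{eq:spectrum}) and
\begin{equation*}
 \sum_j|\phi_{c,j}^2-\bar\phi_j^2|
 \le\|\phi_c-\bar\phi\|\,\|\phi_c+\bar\phi\|=2\sin\vartheta .
\end{equation*}
The gap and both error bounds can be computed from the three profiles.

These statements concern exact ensemble averages, and sampling errors
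must be added. If the input profiles come with error bars, their extreme
values can be inserted in Eq.~(\ref{eq:K}), and the enclosure
$N^-\le N_c\le N^+$ remains valid. The quotients in Eq.~(\ref{eq:K})
amplify noise where $G_j$ is small, so more realizations are needed when
$T\gg T_\phi$.

\subsection{Application: condensate in a harmonic trap}
\label{s:harmonic}

We now compare Eqs.~(\ref{eq:CNPH}) and (\ref{eq:new}) in the continuum
model of Petrov, Shlyapnikov and Walraven \cite{Petrov}, which neglects
density fluctuations. Put $\xi=z/R=\tanh u$, where $R$ is the
Thomas-Fermi radius. The model is defined by $\gTwo=1$ and
\begin{equation}
 n=\frac{3N}{4R}(1-\xi^2),\qquad
 \gOne(z,z')=e^{-\alpha|u-u'|},
 \label{eq:PSW}
\end{equation}
with $\alpha=4T/3T_\phi$ and $k_BT_\phi=N(\hbar\omega)^2/\mu$. For these
data $K^\pm=\rho$, so Eq.~(\ref{eq:new}) is exact. The results below are
derived in Appendix~\ref{a:trap}.

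The eigenmodes are $\sqrt{1-\xi^2}\,S(\xi)$, where $S$ solves the prolate
spheroidal equation \cite{DLMF} of order $\alpha$ with zero separation
constant,
\begin{equation}
 \frac{d}{d\xi}(1-\xi^2)\frac{dS}{d\xi}
 +\Big[c^2(1-\xi^2)-\frac{\alpha^2}{1-\xi^2}\Big]S=0,
 \label{eq:spheroidal}
\end{equation}
and vanishes at $\xi=\pm1$. The allowed values $c_\nu$ give the
occupations $N_\nu=3\alpha N/2c_\nu^2$. At every temperature,
\begin{equation}
 \frac{1}{1+\frac89\,T/T_\phi}\le\frac{N_c}{N}
 \le\frac{1}{\frac{2\sqrt2}{3}+\frac89\,T/T_\phi}.
 \label{eq:fraction}
\end{equation}
The two sides never differ by more than $6.1\%$.

At low temperature, the exact number and the integral $N_c'$ of
Eq.~(\ref{eq:CNPH}) are, up to $O(\alpha^2)$,
\begin{equation}
 \frac{N_c}{N}=1-\frac{19}{30}\alpha,\qquad
 \frac{N_c'}{N}=1-\Big(\ln2-\frac14\Big)\alpha .
 \label{eq:lowT}
\end{equation}
Equation~(\ref{eq:CNPH}) thus misses $30\%$ of the depletion. The exact
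first-order depletion is $0.044$ at $T=0.052\,T_\phi$. The simulations of
Ref.~\cite{CNPH}, which include density fluctuations, gave $0.047$.

At high temperature, $N_c'$ and $N_c$ both approach $3N/2\alpha$. The
profiles, however, separate. The true condensate obeys
\begin{equation}
 \frac{n_c(z)}{n(z)}\le\sqrt{\frac{12}{3+2\alpha}},
 \label{eq:peak}
\end{equation}
whereas $n_c'(0)=n(0)$ for all $\alpha$. As $\alpha\to\infty$,
\begin{equation}
 \frac{1}{N_c}\int|n_c'-n_c|\,dz\longrightarrow2 ,
 \label{eq:disjoint}
\end{equation}
which is the largest possible value for two profiles of equal weight.
Within this model we thus recover both observations of Ref.~\cite{CNPH},
the good condensate numbers and the central peak. The peak is not a
small local defect: with increasing $T/T_\phi$ it takes up all the weight
of $n_c'$.

\section{Conclusions}
\label{s:concl}

We have proved that the first-order coherence of the one-dimensional sGPe
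at equilibrium factorizes along the trap, up to a factor that never
exceeds $32/9\pi$. This factor tends to one when the local statistics
becomes either coherent or Gaussian. The density, the local pair
correlation and one row of $\gOne$ therefore determine the whole density
matrix, and the PO condensate number, to within $6.2\%$. The mode
extracted from them always holds more than $88\%$ of $N_c$ atoms, and its
shape is controlled whenever the spectral gap exceeds the error bar. This
turns the proposal of Ref.~\cite{CNPH} into a scheme with proven
accuracy, and removes its spurious central peak.

Equation~(\ref{eq:main}) contains neither $T$, $\mu$, $g$ nor $V$. It can
therefore also serve as a necessary test of whether a simulated ensemble
has reached grand-canonical equilibrium. The optimal constant remains
open, as do extensions to a fixed atom number and to quantum corrections.

\appendix

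\section{Propagating the conditional averages}
\label{a:transfer}

We prove (P1)--(P3) on the left side; the right side is identical. Fix
$i$, and write $W_j$ and $h_j$ for $\WL$ and $\hL$ when the conditioning
is at site $j$. We have $W_1=1$ and $h_i=1$. Let $w=e^{-U_j}W_j$, which
decays at least exponentially by our assumption on
Eq.~(\ref{eq:gibbs}). Integration over the phase of $\zeta_j$, with
$y=|\zeta_j|^2$, gives up to a common constant
\begin{align}
 W_{j+1}(x)&=\int_0^\infty\! dy\,I_0(2\sqrt{xy})\,w(y)\nonumber\\
 &=\sum_{p\ge0}M_p[w]\,\frac{x^p}{p!},
 \label{eq:stepW}\\
 (W_{j+1}h_{j+1})(x)&=\int_0^\infty\! dy\,\sqrt{\frac yx}\,
 I_1(2\sqrt{xy})\,(wh_j)(y)\nonumber\\
 &=\sum_{p\ge0}M_{p+1}[wh_j]\,\frac{x^p}{p!}.
 \label{eq:steph}
\end{align}

We need one observation about such series. Let $c_p>0$, and let $d_p$ be
nonincreasing. Then
\begin{equation}
 \frac{\sum_pd_pc_px^p/p!}{\sum_pc_px^p/p!}
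 \quad\text{is nonincreasing in }x .
 \label{eq:series}
\end{equation}
This follows from Eq.~(\ref{eq:cheb}), since raising $x$ reweights by an
increasing function of $p$. For $d_p=c_{p+1}/c_p$, the ratio is the
logarithmic derivative of the denominator. A log-concave sequence $c_p$
thus generates a log-concave function.

{\it (P1).} If $W_j$ is log-concave, so is $w$, because $U_j$ is convex.
The sequence $M_p[w]$ is then log-concave, and hence so is $W_{j+1}$.
Starting from $W_1=1$, this covers all $W_j$. The same argument, applied
to Eq.~(\ref{eq:steph}) from $j=i$ onwards, covers $W_jh_j$. Positivity
is preserved at each step.

{\it (P2).} Suppose that $h_j$ is nonincreasing. The function $h_{j+1}$
has the form (\ref{eq:series}), with $c_p=M_p[w]$ and
\begin{equation}
 d_p=\frac{M_{p+1}[wh_j]}{M_{p+1}[w]}\times\frac{M_{p+1}[w]}{M_p[w]}.
\end{equation}
The first factor is the mean of $h_j$ for the weight $y^{p+1}w$, and is
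nonincreasing in $p$ by Eq.~(\ref{eq:cheb}). The second is nonincreasing
by log-concavity. Both are positive, so $h_{j+1}$ is nonincreasing.

{\it (P3).} Suppose that $\sqrt y\,h_j(y)$ is nondecreasing. The function
$B(t)=I_1(t)/I_0(t)$ is increasing, since $B'(t)$ is the variance of
$\cos\theta$ for the weight $e^{t\cos\theta}$. With
$Q_x(y)=I_0(2\sqrt{xy})\,w(y)$, we have
\begin{equation}
 \sqrt x\,h_{j+1}(x)=E_{Q_x}\big[\sqrt y\,h_j(y)\,B(2\sqrt{xy})\big].
\end{equation}
The quantity in brackets is nondecreasing in both $x$ and $y$. For
$x'>x$, the ratio $Q_{x'}/Q_x$ increases with $y$, because its
logarithmic derivative with respect to $\ln\sqrt y$ is
$t'B(t')-tB(t)\ge0$, where $t=2\sqrt{xy}$ and $t'=2\sqrt{x'y}$.
Equation~(\ref{eq:cheb}) now shows that $\sqrt x\,h_{j+1}$ is
nondecreasing.

\section{The bound for nearly Gaussian fields}
\label{a:LY}

Here $U_l(x)=a_lx+b_lx^2$. We may assume $b_l>0$, since the case $b_l=0$
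follows from the final inequality by dominated convergence.

We use the Lee-Yang theorem for two-component spins
\cite{Dunlop,LiebSokal} (reviewed in Ref.~\cite{Frohlich}) in the
following form. Take finitely many complex spins. Let each have either
the weight $e^{-a|\zeta|^2-b|\zeta|^4}d^2\zeta$, with $a$ real and $b>0$,
or the uniform weight on the unit circle. For couplings $J_{ll'}\ge0$,
the integral of
\begin{equation*}
 \exp\Big[\sum_{l<l'}J_{ll'}{\rm Re}\,\zeta_l^*\zeta_{l'}
 +\sum_l\beta_l\,{\rm Re}\,\zeta_l\Big]
\end{equation*}
does not vanish if all ${\rm Re}\,\beta_l>0$. By Hurwitz's theorem, this
remains true when some of the $\beta_l$ are set to zero, since the
integral is positive for real fields.

\subsection{Structure of $W$ and $h$}

Let $i<j$; for $i=j$ we simply have $h=1$. The weight $W(r^2)$ is the
partition function of sites $1,\dots,j-1$ with a field $2r$ on the last
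one. It has no zeros for ${\rm Re}\,r>0$. Because of the quartic terms,
it is entire in $r$ of order at most $4/3$. As a function of $x=r^2$ it
thus has order less than one, and Hadamard's theorem gives
\begin{equation}
 W(x)=W(0)\prod_\nu(1+x/s_\nu),\qquad s_\nu>0 .
 \label{eq:product}
\end{equation}
In particular, each $W(x)/(x+s_\nu)$ is log-concave for $x\ge0$.

Now attach a unit rotator to site $i$, with coupling $\delta>0$ and field
$\beta$. With $\Phi(r)=r\,h(r^2)$, the partition function becomes
\begin{equation}
 W(r^2)\big[I_0(\beta)+\delta\,\Phi(r)I_1(\beta)\big]+O(\delta^2).
\end{equation}
Fix $r$ with ${\rm Re}\,r>0$, and let $\beta_0$ be a zero of $I_0$. This
zero is simple and purely imaginary, and $I_0'=I_1$. By the implicit
function theorem, it moves to $\beta_0-\delta\,\Phi(r)+O(\delta^2)$. It
cannot enter the right half-plane, so ${\rm Re}\,\Phi(r)\ge0$.

The function $\Phi$ is meromorphic, odd, real on the real axis, and
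regular at $r=0$. The partial-fraction expansion of meromorphic functions
that preserve a half-plane \cite{Levin} then gives
\begin{equation}
 h(x)=A_0+\sum_\nu\frac{A_\nu}{x+s_\nu},\qquad A_0,A_\nu\ge0 .
 \label{eq:stieltjes}
\end{equation}

\subsection{Reduction to a moment inequality}

At fixed $f$, the desired inequality
\begin{equation*}
 \langle x\hL\hR\rangle\langle x\rangle
 \le\frac{2}{\gTwo_j}\langle x\hL\rangle\langle x\hR\rangle
\end{equation*}
is linear in $\hL$ and in $\hR$. It therefore suffices to check it for
single terms of Eq.~(\ref{eq:stieltjes}). If either term is constant, it
reduces to $\gTwo_j\le2$.

Otherwise $\hL=1/(x+s)$ and $\hR=1/(x+t)$. By Eqs.~(\ref{eq:f}) and
(\ref{eq:product}), $f=(x+s)(x+t)\tilde f$ with $\tilde f$ log-concave.
Rescale $x$ and $\tilde f$ so that $M_1[\tilde f]=M_2[\tilde f]=1$, and
put $q=M_3[\tilde f]$. Log-concavity of the moments gives
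$M_0[\tilde f]\le1$, $q\le1$ and $M_4[\tilde f]\le q^2$. With
$\sigma=s+t$, $\tau=st$ and $f_p=\int x^pf\,dx$, we find
\begin{align}
 f_0&\le2+\sigma+\tau,\nonumber\\
 f_1&=6q+2\sigma+\tau,\\
 f_2&\le2(12q^2+3q\sigma+\tau).\nonumber
\end{align}
Moreover, $\gTwo_j=f_0f_2/f_1^2$ and $\Lambda=f_1/[(2+s)(2+t)]$. Hence
$\Lambda\gTwo_j\le2$ holds provided that
\begin{align}
 Y(q)={}&(2+\sigma+\tau)(12q^2+3q\sigma+\tau)\nonumber\\
 &-(6q+2\sigma+\tau)(4+2\sigma+\tau)
\end{align}
is nonpositive on $[0,1]$. The function $Y$ is convex. By inspection
$Y(0)\le0$, and
\begin{equation}
 Y(1)=-2\sigma-(s-t)^2\le0 .
\end{equation}
This proves $\Lambda\le2/\gTwo_j$.

\section{Estimates for the harmonic trap}
\label{a:trap}

Insert $\phi=\sqrt{1-\xi^2}\,S$ into the eigenvalue equation for
Eq.~(\ref{eq:PSW}). This gives
\begin{equation}
 \frac{N_\nu}{N}S(u)=\frac34\int du'\,e^{-\alpha|u-u'|}
 \sech^4\!u'\,S(u').
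 \label{eq:integral}
\end{equation}
The exponential is $2\alpha$ times the Green function of
$-\partial_u^2+\alpha^2$. In the standard way \cite{Gantmacher}, we
obtain
\begin{equation}
 -S''+\alpha^2S=c^2\sech^4\!u\;S,\qquad c^2=\frac{3\alpha N}{2N_\nu},
 \label{eq:SL}
\end{equation}
with $S\to0$ at infinity. In the variable $\xi$ this is
Eq.~(\ref{eq:spheroidal}).

{\it Condensate fraction.} The lowest eigenvalue is
\begin{equation}
 c_0^2=\min_S\frac{\int(S'^2+\alpha^2S^2)\,du}{\int\sech^4\!u\,S^2\,du}.
\end{equation}
The trial function $S=\sech^\alpha u$ obeys
$-S''+\alpha^2S=\alpha(\alpha+1)\sech^2\!u\,S$. Since
\begin{equation*}
 \int\sech^{2p+2}\!u\,du=\frac{2p}{2p+1}\int\sech^{2p}\!u\,du ,
\end{equation*}
it yields $c_0^2\le\alpha(\alpha+3/2)$.

For the other direction, comparison of Taylor series shows that
$\cosh^2u\ge\cosh\sqrt2u$. Replacing $\sech^4u$ by $\sech^2\!\sqrt2u$
therefore lowers the minimum. The new problem has the nodeless solution
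$(\sech\sqrt2u)^{\alpha/\sqrt2}$, with eigenvalue
$\alpha(\alpha+\sqrt2)$. The two bounds on $c_0^2$ give
Eq.~(\ref{eq:fraction}).

{\it Low temperature.} At $\alpha=0$ the density matrix has rank one.
Let $\Pi(u)=\frac12+(3\xi-\xi^3)/4$ be the fraction of atoms to the left
of $u$. First-order perturbation theory gives a depletion of $\alpha$
times the mean of $|u-u'|$ over the cloud. This mean is
\begin{equation*}
 2\!\int\Pi(1-\Pi)\,du
 =\frac18\int_{-1}^1\!(1-\xi^2)(4-\xi^2)\,d\xi=\frac{19}{30}.
\end{equation*}
For $n_c'=n\,e^{-\alpha|u|}$, the corresponding coefficient is
\begin{equation*}
 \frac32\int_0^1(1-\xi^2)\artanh\xi\,d\xi=\ln2-\frac14 .
\end{equation*}
This proves Eq.~(\ref{eq:lowT}).

{\it High temperature.} Normalize the lowest solution by
$\int\sech^4\!u\,S^2du=1$. Then $\|S\|\ge1$ and
$\|S'\|^2+\alpha^2\|S\|^2=c_0^2$, where the norms are taken with respect
to $du$. It follows that
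\begin{equation}
 S(u)^2\le\|S\|\,\|S'\|\le\frac{c_0}{\alpha}\sqrt{c_0^2-\alpha^2}.
\end{equation}
Since $n_c/n=2\alpha S^2/c_0^2$ and $c_0^2\le\alpha(\alpha+3/2)$, we
obtain Eq.~(\ref{eq:peak}).

Call the right side of Eq.~(\ref{eq:peak}) $\chi$. For $\chi<1$,
\begin{align}
 \int\min(n_c,n_c')\,dz&\le\frac{3N}{4}\int\min(\chi,e^{-\alpha|u|})\,du
 \nonumber\\
 &=\frac{3N}{2\alpha}\,\chi\,(1-\ln\chi).
\end{align}
As $\alpha\to\infty$ we have $\chi\to0$. In the same limit, both $N_c$
and $N_c'=\frac34N\int\sech^4\!u\,e^{-\alpha|u|}du$ are asymptotic to
$3N/2\alpha$. Equation~(\ref{eq:disjoint}) follows from
$|n_c-n_c'|=n_c+n_c'-2\min(n_c,n_c')$.

\end{document}
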